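\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\del}{del}

\begin{document}

\title[Distribution-free testing of bounded-degree graphs]{Balanced weights and distribution-free testing of bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which properties of bounded-degree graphs can be tested with a constant number of queries when vertices are sampled from an unknown distribution. This settles the bounded-degree case of a problem of Goldreich. A hereditary property $\Pi$ is testable in this sense if and only if it is closed under adding isolated vertices and, for every $F\in\Pi$, the property $\{G:F\sqcup G\in\Pi\}$ is testable with one-sided error for the uniform distribution. For general properties we give a combinatorial criterion in terms of random repairs.

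In particular, distribution-free testability and one-sided testability coincide for additive hereditary properties. We show that neither hypothesis can be dropped, and that the passage from the uniform to an unknown distribution can make one-sided testing exponentially more expensive.
\end{abstract}

\maketitle

\section{Introduction}

Property testing asks how little of a large object has to be inspected to decide whether it has a given property or is far from having it. For graphs of bounded degree the standard model is due to Goldreich and Ron \cite{GR02}. The tester explores the graph around uniformly random vertices, and distances between graphs are measured with the uniform measure.

The purpose of this paper is to find out what survives when the uniform measure is replaced by one that the tester does not know. This \emph{(vertex-)distribution-free} model was introduced by Goldreich \cite{Gol19}. The input is a graph $G$ with a probability measure $\mu$ on its vertices. The tester receives samples from $\mu$, and changing the neighbourhood of a vertex $v$ costs $\mu(v)$. Throughout, \emph{testable} means testable with a number of operations that depends only on the proximity parameter $\eps$. Goldreich tested several individual properties in this model, and proved that every distribution-free testable property is testable with one-sided error. He raised the converse problem.

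\begin{problem}[Goldreich]\label{problem}
Consider the graph properties which are testable with one-sided error in the standard model.
\begin{enumerate}
\item Are all of them distribution-free testable?
\item If not, which of them are?
\end{enumerate}
\end{problem}

For dense graphs the problem was solved by Gishboliner and Shapira \cite{GS21}. To the best of our knowledge it has remained open for graphs of bounded degree, where, unlike in the dense case, hereditary properties need not be testable with one-sided error even for the uniform measure. To describe the situation, consider the following conditions on a property $\Pi$ of bounded-degree graphs:
\begin{itemize}
\item[(A)] $\Pi$ is evenly repairable (Definition~\ref{def:repair} below).
\item[(B)] $\Pi$ is distribution-free testable.
\item[(C)] $\Pi$ is testable with one-sided error in the standard model.
\item[(D)] $\Pi$ is distribution-free testable if the tester may also evaluate $\mu$.
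\item[(E)] $\Pi$ is testable in the standard model.
\end{itemize}
They are related as follows:
\[
\xymatrix{
\text{(A)} \ar@{<=>}[r] & \text{(B)} \ar@{=>}[r] \ar@{=>}[d] & \text{(C)} \ar@{=>}[d]\\
& \text{(D)} \ar@{=>}[r] & \text{(E)}
}
\]
The implication (B)$\Rightarrow$(C) is Goldreich's theorem, and (A)$\Leftrightarrow$(B) is proved here. The other three arrows are immediate. Condition (C) was characterised for monotone and hereditary properties by Ito, Khoury and Newman \cite{IKN20}. Access to the values of $\mu$ was used by Goldreich for bipartiteness \cite{Gol19b} and by Elek for planar graphs \cite{Elek19}. We will show that (C)$\Rightarrow$(B) and (E)$\Rightarrow$(D) hold for all additive hereditary properties, and that (C)$\Rightarrow$(B) fails in general.

We begin with condition (A), which mentions neither algorithms nor measures on the vertex set. Write $B_G(S,r)$ for the set of vertices of $G$ at distance at most $r$ from $S$.

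\begin{defn}\label{def:repair}
Let $\Pi$ be a property, $G$ a graph and $r\geq1$ an integer.
\begin{enumerate}
\item A set $S\subseteq V(G)$ is \emph{$r$-admissible} if there are $H\in\Pi$, a set $S'\subseteq V(H)$ and an isomorphism $G[B_G(S,r)]\to H[B_H(S',r)]$ taking $S$ onto $S'$.
\item A set $U\subseteq V(G)$ is \emph{$r$-consistent} if all its subsets with at most $r$ elements are $r$-admissible.
\item $\Pi$ is \emph{evenly repairable} if for every $\eps\in(0,1)$ there is $r$ with the following property. Whenever $U$ is a non-empty $r$-consistent set in a graph $G$, there is a random graph $G'\in\Pi$ on $V(G)$ such that each $u\in U$ has the same neighbours in $G$ and $G'$ with probability at least $1-\eps$.
\end{enumerate}
\end{defn}

\begin{introthm}[Theorem~\ref{thm:general}]\label{A}
A property of bounded-degree graphs is distribution-free testable if and only if it is evenly repairable.
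\end{introthm}

For hereditary properties, the answer to Problem~\ref{problem}(2) can be expressed entirely in terms of the standard model. Call $\Pi$ \emph{extendable} if it is closed under adding isolated vertices, and \emph{additive} if it is closed under disjoint unions. For $F\in\Pi$ put
\[
\Pi/F:=\{G: F\sqcup G\in\Pi\}.
\]
Our main result is the following.

\begin{introthm}[Theorem~\ref{thm:hereditary}]\label{B}
Let $\Pi$ be a hereditary property of bounded-degree graphs. Then the following are equivalent:
\begin{enumerate}
\item $\Pi$ is distribution-free testable;
\item $\Pi$ is extendable, and $\Pi/F$ is testable with one-sided error in the standard model for every $F\in\Pi$.
\end{enumerate}
\end{introthm}

If $\Pi$ is also additive, then $\Pi/F=\Pi$ for all $F\in\Pi$. In this case our method applies to testers with two-sided error as well.

\begin{introthm}[Theorems~\ref{thm:additive} and~\ref{thm:evaluation}]\label{C}
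For additive hereditary properties of bounded-degree graphs, \textup{(B)} is equivalent to \textup{(C)}, and \textup{(D)} is equivalent to \textup{(E)}.
\end{introthm}

A distribution-free tester is not told the number of vertices, so there are uninteresting counterexamples to Problem~\ref{problem}(1) which exploit this number. The next theorem gives a negative answer that does not.

\begin{introthm}[Propositions~\ref{prop:ex1} and~\ref{prop:ex2}]\label{D}
There are extendable properties which are not distribution-free testable, but which have one-sided testers in the standard model that use only uniform samples and local exploration. Such a property can be chosen to be monotone. If the degree bound is at least $4$, it can instead be chosen to be additive.
\end{introthm}

Let us outline the proofs. Theorem~\ref{A} combines Goldreich's argument for removing two-sided error with the minimax theorem and a removal lemma valid for all measures (Proposition~\ref{prop:removal}). For hereditary properties it turns both (B) and (C) into statements about deleting vertices, the first with arbitrary weights and the second without weights. The weighted statement is a form of Dvo\v{r}\'ak's fractional fragility \cite{Dvo16}.

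To pass from the unweighted statement to the weighted one, we discard a set of small weight so that the weight varies by a bounded factor on every remaining component (Lemma~\ref{lem:balance}). The first step, making the weights of neighbours comparable, also appears in the work of Li, \v{S}pakula and Zhang on measured expanders \cite[Section~4]{LSZ23}. The second step is Baker's shifting technique \cite{Bak94} applied to the logarithm of the weight. Similar decompositions were used to pass from unweighted to weighted hyperfiniteness by Elek \cite{Elek21} and by Romero, Wrochna and \v{Z}ivn\'y \cite{RWZ23}. We then replace each component by a number of copies proportional to its weight. If $\Pi$ is not additive, copying may create forbidden subgraphs. We prevent this by setting aside a bounded set of heavy vertices, as is also done in the dense model \cite{GS21}. These vertices form the graph $F$ in Theorem~\ref{B}.

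The argument replaces $\eps$ by $\eps^{O(1/\eps)}$. An exponential loss cannot be avoided.

\begin{introthm}[Theorem~\ref{thm:gap}]\label{E}
There is an additive monotone property which has a one-sided tester of complexity $O(\eps^{-2})$ in the standard model, while every one-sided distribution-free tester for it has complexity $2^{\Omega(1/\eps)}$.
\end{introthm}

Two questions are left open by these results.

\begin{question}
Does the exponential gap in Theorem~\ref{E} persist for some additive hereditary property if the distribution-free tester is allowed two-sided error?
\end{question}

\begin{question}
Is there an analogue of Theorem~\ref{B} for condition (D)?
\end{question}

\subsection*{Convention}
An integer $d\geq3$ is fixed. All graphs are finite and simple, and have all degrees at most $d$. Implicit constants may depend on $d$.

\section{Preliminaries}

This section fixes the notation and the three models of testing.

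\subsection{Graphs and properties}
We write $G[S]$ for the subgraph induced on $S$, and $G-Z$ for $G[V(G)\setminus Z]$. We abbreviate $B_G(S,r)$ to $B(S,r)$ when $G$ is clear. A ball of radius $r$ has at most $b_r:=1+d+\dots+d^r$ vertices. A \emph{weight} on $G$ is a function $w\colon V(G)\to[0,\infty)$, and $w(S):=\sum_{v\in S}w(v)$. A \emph{distribution} is a weight of total mass $1$.

A \emph{property} is a class of graphs which is closed under isomorphism and contains a graph with at least one vertex. It is \emph{hereditary} if it is closed under induced subgraphs, and \emph{monotone} if it is closed under all subgraphs. A hereditary property contains $K_1$ and the graph with no vertices. In particular, additive hereditary properties are extendable.

For graphs $G,G'$ on the same vertex set, let $\Delta(G,G')$ be the set of vertices whose neighbours in $G$ and $G'$ differ. For a distribution $\mu$ on $G$ put
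\[
\dist_\mu(G,\Pi):=\min\{\mu(\Delta(G,G')): G'\in\Pi,\ V(G')=V(G)\},
\]
where the minimum of the empty set is $1$.

\subsection{Testers}
A \emph{query} names a vertex and is answered by the set of its neighbours.

\begin{defn}
Let $\eps\in(0,1)$. An \emph{$\eps$-tester} for $\Pi$ is a randomised algorithm which accepts with probability at least $2/3$ if $G\in\Pi$, and rejects with probability at least $2/3$ if $\dist_\mu(G,\Pi)>\eps$. It is \emph{one-sided} if it accepts every $G\in\Pi$ with probability $1$. We consider three kinds of access to the input.
\begin{enumerate}
\item In the \emph{standard model}, $V(G)=\{1,\dots,n\}$, the number $n$ is given, $\mu$ is uniform, and any vertex may be queried.
\item In the \emph{distribution-free model}, $V(G)$ is an arbitrary finite set of integers and $\mu$ is arbitrary. Neither is given. The tester may draw independent samples from $\mu$, and may query vertices it has already seen.
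\item In the distribution-free model \emph{with evaluations}, it may also ask for $\mu(v)$ whenever it has seen $v$.
\end{enumerate}
The \emph{complexity} of a tester is the supremum, over all inputs and runs, of the number of these operations. The property is \emph{testable} in a model if it has an $\eps$-tester of finite complexity for every $\eps$.
\end{defn}

\begin{rem}
The distances and query counts in \cite{GR02,Gol19} differ from ours by factors depending only on $d$. Allowing a distribution-free tester to query unseen names would not help it, because the names can be spread at random over an arbitrarily large range. As usual, running time is not restricted.
\end{rem}

\subsection{Admissible sets}
Whether $S$ is $r$-admissible depends only on the isomorphism type of the pair $(G[B(S,r)],S)$. We need two more observations.

\begin{lem}\label{lem:adm}
Let $S\subseteq V(G)$.
\begin{enumerate}
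\item Let $\varphi\colon G[B_G(S,\rho+r)]\to H[B_H(S',\rho+r)]$ be an isomorphism taking $S$ onto $S'$, and let $T\subseteq B_G(S,\rho)$. Then $\varphi$ maps $B_G(T,r)$ onto $B_H(\varphi(T),r)$. In particular, if $S$ is $(\rho+r)$-admissible, then $T$ is $r$-admissible.
\item If $\Pi$ is hereditary, then $S$ is $r$-admissible if and only if $G[B(S,r)]\in\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\varphi$ carries the distance from $S$ to the distance from $S'$. So paths of length at most $r$ starting in $T$ stay in its domain, and such paths starting in $\varphi(T)$ stay in its range.

(2) Necessity follows from heredity. For sufficiency take $H=G[B(S,r)]$.
\end{proof}

The \emph{canonical test} $\mathcal T(m,R)$ draws $m$ samples, explores the ball of radius $R$ around them, and accepts if and only if the set of samples is $R$-admissible. It accepts every graph in $\Pi$, and its complexity is at most $m(1+b_R)$.

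\section{Testers and repairs}

In this section we prove Theorem~\ref{A}. We then restate conditions (B) and (C), for hereditary properties, in terms of vertex deletion.

\subsection{From testers to repairs}
The following resampling argument is the one by which Goldreich removes two-sided error \cite{Gol19}.

\begin{prop}\label{prop:resample}
Suppose that $\Pi$ has a distribution-free $\eps$-tester of complexity at most $q\geq1$, and let $r=2q^2$. If $U\subseteq V(G)$ is $r$-consistent and $\mu$ is supported in $U$, then $\dist_\mu(G,\Pi)\leq\eps$.
\end{prop}

\begin{proof}
Suppose not. Draw $x_1,\dots,x_r$ independently from $\mu$, and let $\nu$ be their empirical distribution. A sample from $\nu$ is $x_i$ for a uniformly random index $i$. Among $q$ such indices, two coincide with probability at most $q^2/(2r)=1/4$. When they are distinct, the samples are independent with law $\mu$. So the tester rejects $(G,\nu)$ with average probability at least $2/3-1/4>1/3$. Fix an outcome $\nu$ for which the rejection probability exceeds $1/3$.

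The support $S$ of $\nu$ is $r$-admissible. Choose $H\in\Pi$ as in Definition~\ref{def:repair}(1), and rename its vertices so that the isomorphism is the identity. The tester only queries vertices at distance less than $q\leq r$ from $S$, and these have the same neighbours in $G$ and $H$. Hence it rejects $(H,\nu)$ with probability greater than $1/3$, a contradiction.
\end{proof}

\begin{lem}\label{lem:minimax}
Let $\eps\in(0,1)$ and $\emptyset\neq U\subseteq V(G)$. The following are equivalent:
\begin{enumerate}
\item $\dist_\mu(G,\Pi)\leq\eps$ for every distribution $\mu$ supported in $U$;
\item there is a random $G'\in\Pi$ on $V(G)$ with $\Pr[u\in\Delta(G,G')]\leq\eps$ for all $u\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Each condition implies that $\Pi$ contains a graph on $V(G)$. Apply the minimax theorem to the finite matrix whose entry at $(u,G')$ is $1$ if $u\in\Delta(G,G')$ and $0$ otherwise.
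\end{proof}

\subsection{A removal lemma}
The constants in the next result depend neither on the property nor on the distribution.

\begin{prop}\label{prop:removal}
For every $\eps\in(0,1)$ and $r\geq1$ there are $m$ and $R$ such that the following holds. If $\mathcal T(m,R)$ accepts $(G,\mu)$ with probability greater than $1/3$, then $G$ has an $r$-consistent set $U$ with $\mu(U)\geq1-\eps$.
\end{prop}

\begin{proof}
Put $\rho=r(2r+1)$, $R=\rho+r$ and $K=r\,b_{\rho+2r+1}+1$. The \emph{type} of a vertex $v$ is the isomorphism class of the rooted graph $(G[B(v,R)],v)$. Let $t$ be the number of possible types, and let $m=\lceil3tK/\eps\rceil$. For $X\subseteq V(G)$ define
\[
U(X):=X\cup\{v: X\text{ contains at least $K$ vertices of the same type as }v\}.
\]

Let $x_1,\dots,x_m$ be the samples and $X_j=\{x_1,\dots,x_j\}$. If $x_{j+1}\notin U(X_j)$, then $x_{j+1}$ is a new vertex whose type has fewer than $K$ representatives in $X_j$. This happens for at most $tK$ values of $j$. Since $U(X_j)$ increases with $j$, we obtain
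\[
m\cdot\mathbb E\big[1-\mu(U(X_m))\big]\leq\sum_{j=0}^{m-1}\Pr[x_{j+1}\notin U(X_j)]\leq tK .
\]
By Markov's inequality, $\mu(U(X_m))<1-\eps$ has probability at most $1/3$. So there is an $R$-admissible set $X$ with $\mu(U(X))\geq1-\eps$. We claim that $U(X)$ is $r$-consistent.

Let $S\subseteq U(X)$ with $|S|\leq r$. Join two points of $S$ if their distance is at most $2r+1$, and call the resulting connected classes \emph{clusters}. Each cluster has diameter at most $\rho$. The $r$-balls around different clusters are disjoint and have no edges between them.

Leave in place the clusters which meet $X$; they lie in $B(X,\rho)$. Move the other clusters one at a time, as follows. Given such a cluster $C$, pick $v\in C$. Then $X$ contains $K$ vertices of the type of $v$. By the choice of $K$, one of them, say $x$, is at distance more than $\rho+2r+1$ from all clusters left in place or already moved. Let $C'\subseteq B(x,\rho)$ be the image of $C$ under an isomorphism between the rooted $R$-balls at $v$ and $x$. Then $C'$ is at distance more than $2r+1$ from those clusters. By Lemma~\ref{lem:adm}(1), the pairs $(G[B(C,r)],C)$ and $(G[B(C',r)],C')$ are isomorphic.

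The result is a set $S'\subseteq B(X,\rho)$ such that $(G[B(S',r)],S')$ is isomorphic to $(G[B(S,r)],S)$. By Lemma~\ref{lem:adm}(1) again, $S'$ is $r$-admissible, and hence so is $S$.
\end{proof}

\begin{thm}\label{thm:general}
For any property $\Pi$ the following are equivalent:
\begin{enumerate}
\item $\Pi$ is distribution-free testable;
\item $\Pi$ is evenly repairable;
\item $\Pi$ is distribution-free testable by canonical tests.
\end{enumerate}
\end{thm}

\begin{proof}
``$(1)\Rightarrow(2)$'' follows from Proposition~\ref{prop:resample} and Lemma~\ref{lem:minimax}, and ``$(3)\Rightarrow(1)$'' is clear.

``$(2)\Rightarrow(3)$'': Given $\eps$, take $r$ from Definition~\ref{def:repair}(3) for $\eps/2$. Take $m,R$ from Proposition~\ref{prop:removal} for $\eps/2$ and $r$. If $\mathcal T(m,R)$ accepts $(G,\mu)$ with probability greater than $1/3$, there is an $r$-consistent set $U$ with $\mu(U)\geq1-\eps/2$. The corresponding random graph $G'\in\Pi$ satisfies $\mathbb E\,\mu(\Delta(G,G'))\leq\eps/2+\eps/2$. Thus $\dist_\mu(G,\Pi)\leq\eps$.
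\end{proof}

\subsection{Hereditary properties}
Let $\Pi$ be hereditary. Denote by $\Pi^{(k)}$ the class of graphs all of whose induced subgraphs on at most $k$ vertices belong to $\Pi$. For a weight $w$ on $G$ let
\[
\del_w(G,\Pi):=\min\{w(Z):G-Z\in\Pi\},
\]
and write $\del(G,\Pi)$ when $w\equiv1$.

\begin{defn}
Let $\kappa_\Pi(\eps)$ be the least $k\geq1$ such that $\del(G,\Pi)\leq\eps|V(G)|$ for all $G\in\Pi^{(k)}$. Let $\kappa^*_\Pi(\eps)$ be the least $k\geq1$ such that $\del_w(G,\Pi)\leq\eps\,w(V(G))$ for all $G\in\Pi^{(k)}$ and all weights $w$. The value is $\infty$ if there is no such $k$.
\end{defn}

For a distribution $\mu$ put $\hat\mu(v):=\mu(B(v,1))$, so that $1\leq\hat\mu(V(G))\leq d+1$.

\begin{lem}\label{lem:del}
Let $\Pi$ be hereditary and extendable.
\begin{enumerate}
\item We have $\del_\mu(G,\Pi)\leq\dist_\mu(G,\Pi)\leq\del_{\hat\mu}(G,\Pi)$.
\item A one-sided tester of complexity at most $q$, standard or distribution-free, accepts every graph in $\Pi^{((d+1)q)}$ with probability $1$.
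\end{enumerate}
\end{lem}

\begin{proof}
(1) If $G'\in\Pi$ and $Z=\Delta(G,G')$, then $G-Z=G'-Z\in\Pi$. Conversely, suppose $G-Z\in\Pi$. Removing all edges that meet $Z$ gives a graph $G'\in\Pi$ with $\Delta(G,G')\subseteq B(Z,1)$, and $\mu(B(Z,1))\leq\hat\mu(Z)$.

(2) Let $G\in\Pi^{((d+1)q)}$. A run on $G$ sees a set $W$ of at most $(d+1)q$ vertices. The graph $G[W]$, with the other vertices of $G$ added as isolated vertices, belongs to $\Pi$ and gives the same answers. So the run accepts.
\end{proof}

Part (1) of the next proposition is a version of the characterisation in \cite{IKN20}.

\begin{prop}\label{prop:kappa}
Let $\Pi$ be hereditary.
\begin{enumerate}
\item If $\Pi$ is extendable, then it is testable with one-sided error in the standard model if and only if $\kappa_\Pi(\eps)<\infty$ for all $\eps>0$. In this case canonical tests suffice.
\item $\Pi$ is distribution-free testable if and only if it is extendable and $\kappa^*_\Pi(\eps)<\infty$ for all $\eps>0$.
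\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:del}, a one-sided $\eps$-tester of complexity at most $q\geq 1$ gives $\kappa_\Pi(\eps)\leq(d+1)q$. Conversely, let $\delta=\eps/(2d+2)$ and $r=\kappa_\Pi(\delta)$. Take $m,R$ from Proposition~\ref{prop:removal} for $\delta$ and $r$. Suppose that $\mathcal T(m,R)$ accepts an $n$-vertex graph $G$ with probability greater than $1/3$. Then there is an $r$-consistent set $U$ with $|U|\geq(1-\delta)n$, and $G[U]\in\Pi^{(r)}$ by Lemma~\ref{lem:adm}(2). Hence $\del(G,\Pi)\leq2\delta n$. By Lemma~\ref{lem:del}(1), the distance from $G$ to $\Pi$ is at most $(d+1)2\delta=\eps$.

(2) Suppose $\Pi$ is distribution-free testable, and let $F\in\Pi$ have at least one vertex. The set $V(F)$ is $r$-consistent in $F\sqcup K_1$ for every $r$. Apply Proposition~\ref{prop:resample} with $\eps<1/|V(F)|$ and $\mu$ uniform on $V(F)$. It gives a graph in $\Pi$ on $V(F\sqcup K_1)$ in which all vertices of $F$ keep their neighbours. This graph is $F\sqcup K_1$. As $K_1\in\Pi$ too, $\Pi$ is extendable.

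Now fix any $\eps\in(0,1)$, and let $r$ be given by Proposition~\ref{prop:resample}. If $G\in\Pi^{(rb_r)}$, then $V(G)$ is $r$-consistent by Lemma~\ref{lem:adm}(2). So $\del_\mu(G,\Pi)\leq\dist_\mu(G,\Pi)\leq\eps$ for all distributions $\mu$. Thus $\kappa^*_\Pi(\eps)\leq rb_r$.

For the converse let $r=\kappa^*_\Pi(\eps/(d+1))$, let $U$ be $r$-consistent, and let $\mu$ be supported in $U$. Put $W=B(U,1)$. Any set of at most $r$ vertices of $W$ lies in $B(S,1)$ for some $S\subseteq U$ with $|S|\leq r$. So $G[W]\in\Pi^{(r)}$. Since $\hat\mu$ vanishes outside $W$, we get
\[
\dist_\mu(G,\Pi)\leq\del_{\hat\mu}(G,\Pi)\leq\del_{\hat\mu}(G[W],\Pi)\leq\eps.
\]
By Lemma~\ref{lem:minimax}, $\Pi$ is evenly repairable, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Balanced weights}

Here we associate unweighted graphs to a weighted graph. The construction is given by a local rule, which will matter in Section~\ref{ssec:evaluation}.

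Fix $\delta\in(0,1)$ and put
\[
K=\lceil2d/\delta\rceil,\qquad L=\lceil2/\delta\rceil,\qquad\Lambda=\Lambda(\delta)=K^L.
\]
Let $w$ be a weight on $G$ with $w(V)>0$, where $V=V(G)$. If $w(v)>0$, the \emph{level} of $v$ is $\ell(v)=\lfloor\log_Kw(v)\rfloor$. For $a\in\mathbb Z/L\mathbb Z$, let $Z_a$ be the set of vertices $v$ satisfying at least one of the following:
\begin{itemize}
\item[(i)] $w(v)=0$;
\item[(ii)] $v$ has a neighbour $u$ with $w(u)\geq Kw(v)$;
\item[(iii)] $w(v)>0$ and $\ell(v)\equiv a\pmod L$.
\end{itemize}
For $v\notin Z_a$ let $\beta_a(v)=K^j$, where $j$ is the largest integer with $j\leq\ell(v)$ and $j\equiv a\pmod L$. We call $a$ \emph{good} if $w(Z_a)\leq\delta\,w(V)$.

\begin{lem}\label{lem:balance}
Some residue $a$ is good. For every $a$, the function $\beta_a$ is constant on each component of $G-Z_a$, and $\beta_a\leq w\leq\Lambda\beta_a$ on $V\setminus Z_a$.
\end{lem}

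\begin{proof}
Charge each vertex satisfying (ii) to a neighbour $u$ witnessing this. Every $u$ receives at most $d$ charges, each of weight at most $w(u)/K$. So these vertices have total weight at most $(\delta/2)w(V)$. For some $a$, the vertices satisfying (iii) have weight at most $w(V)/L\leq(\delta/2)w(V)$. This $a$ is good.

By (ii), the levels of two adjacent vertices outside $Z_a$ differ by at most one. Neither level is congruent to $a$, so both vertices give the same $j$. Finally, $K^j\leq w(v)<K^{\ell(v)+1}\leq K^{j+L}$.
\end{proof}

\begin{defn}
Suppose $Z_a\neq V$, and choose $M>0$ such that $M\beta_a$ takes integer values. The \emph{unfolding} $G_a^*$ is the disjoint union, over all components $C$ of $G-Z_a$, of $M\beta_a(C)$ copies of $C$. Here $\beta_a(C)$ denotes the constant value of $\beta_a$ on $C$.
\end{defn}

\begin{prop}\label{prop:unfold}
Let $\Pi$ be hereditary and $a$ good. If $\del(G_a^*,\Pi)\leq(\delta/\Lambda)|V(G_a^*)|$, then $\del_w(G,\Pi)\leq2\delta\,w(V)$.
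\end{prop}

\begin{proof}
We have $|V(G_a^*)|=M\sum_{v\notin Z_a}\beta_a(v)\leq Mw(V)$. So there is $Z^*$ with $G^*_a-Z^*\in\Pi$ and $|Z^*|\leq(\delta/\Lambda)Mw(V)$. For a component $C$ of $G-Z_a$, let $z_C$ be the number of points of $Z^*$ in the copies of $C$. Choose one copy containing at most $z_C/(M\beta_a(C))$ of them.

Together the chosen copies form a graph isomorphic to $G-Z_a$. Let $Z'\subseteq V\setminus Z_a$ correspond to the points of $Z^*$ in this graph. Then $G-(Z_a\cup Z')$ is isomorphic to an induced subgraph of $G_a^*-Z^*$, so it belongs to $\Pi$. Moreover,
\[
w(Z')\leq\sum_C\Lambda\beta_a(C)\cdot\frac{z_C}{M\beta_a(C)}=\frac{\Lambda|Z^*|}{M}\leq\delta\,w(V).\qedhere
\]
\end{proof}

The unfolding is an induced subgraph of a disjoint union of copies of $G$. So Lemma~\ref{lem:balance} and Proposition~\ref{prop:unfold} give the following, which is trivial if $w(V)=0$.

\begin{prop}\label{prop:transfer}
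Let $\Pi$ be hereditary, and let $k$ be an integer with $k\geq\kappa_\Pi(\delta/\Lambda(\delta))$. If every disjoint union of copies of $G$ belongs to $\Pi^{(k)}$, then $\del_w(G,\Pi)\leq2\delta\,w(V(G))$ for every weight $w$.
\end{prop}

\section{Proofs of the main theorems}

We treat additive properties first, then arbitrary hereditary properties, and finally testers with evaluations.

\subsection{The additive case}

\begin{thm}\label{thm:additive}
Let $\Pi$ be additive and hereditary. Then
\[
\kappa^*_\Pi(2\delta)\leq\kappa_\Pi\big(\delta/\Lambda(\delta)\big)\qquad\text{for all }\delta\in(0,1).
\]
Consequently, $\Pi$ is distribution-free testable if and only if it is testable with one-sided error in the standard model.
\end{thm}

\begin{proof}
Each class $\Pi^{(k)}$ is additive, so the inequality follows from Proposition~\ref{prop:transfer}. Clearly $\kappa_\Pi\leq\kappa^*_\Pi$. Now apply Proposition~\ref{prop:kappa}.
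\end{proof}

\subsection{The hereditary case}
If $\Pi$ is hereditary and extendable and $F\in\Pi$, then $\Pi/F$ is again a hereditary extendable property. The graph $F$ may have no vertices, in which case $\Pi/F=\Pi$.

\begin{thm}\label{thm:hereditary}
A hereditary property $\Pi$ is distribution-free testable if and only if it is extendable and $\Pi/F$ is testable with one-sided error in the standard model for every $F\in\Pi$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:kappa} we may assume that $\Pi$ is extendable. It then suffices to show that $\kappa_\Pi^*$ is finite everywhere if and only if all the functions $\kappa_{\Pi/F}$ are.

\emph{Necessity.} Let $F\in\Pi$, $\eps\in(0,1)$ and $k=\kappa^*_\Pi(\eps/(|V(F)|+1))$. If $G\in(\Pi/F)^{(k)}$ has $n\geq1$ vertices, then $F\sqcup G\in\Pi^{(k)}$. Give weight $1$ to each vertex of $F$ and $1/n$ to each vertex of $G$. There is a set $Z$ of weight at most $\eps$ with $(F\sqcup G)-Z\in\Pi$. As $\eps<1$, this set misses $F$. So $G-Z\in\Pi/F$ and $|Z|\leq\eps n$. Hence $\kappa_{\Pi/F}(\eps)\leq k$.

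\emph{Sufficiency.} Fix $\delta\in(0,1)$, and let $\Lambda=\Lambda(\delta)$ and $p=\lceil1/\delta\rceil$. We define thresholds $1=\theta_0>\theta_1>\dots>\theta_p>0$ recursively. Given $\theta_i$, put
\[
n_i=\lfloor1/\theta_i\rfloor,\qquad k_i=\max\{\kappa_{\Pi/F}(\delta/\Lambda):F\in\Pi,\ |V(F)|\leq n_i\},\qquad A_i=k_i\,b_{k_i}.
\]
Let $c_i$ be the number of isomorphism classes of connected graphs with at most $k_i$ vertices, and set
\[
\theta_{i+1}=\min\Big\{\frac{\theta_i}2,\ \frac{\delta}{dn_i+c_iA_i}\Big\}.
\]
Let $k=\max_{i<p}(n_i+k_i)$. We will show that $\kappa^*_\Pi(4\delta)\leq k$.

Let $G\in\Pi^{(k)}$ and let $w$ be a weight of total mass $1$. The $p$ sets $\{v:\theta_{i+1}\leq w(v)<\theta_i\}$ are disjoint, so one of them has weight at most $\delta$. Fix such an $i$ and delete this set. Call a remaining vertex \emph{heavy} if its weight is at least $\theta_i$, and \emph{light} if its weight is less than $\theta_{i+1}$. There are at most $n_i\leq k$ heavy vertices, so they induce a graph $F\in\Pi$.

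Let $G_1$ be the graph induced on the light vertices with no heavy neighbour. Call a connected graph with at most $k_i$ vertices \emph{rare} if its induced copies in $G_1$ cover at most $A_i$ vertices in total. Let $G_2$ be obtained from $G_1$ by deleting all vertices of all induced copies of rare graphs. At most $dn_i+c_iA_i$ light vertices lie outside $G_2$, and so their weight is at most $\delta$.

We claim that every disjoint union of copies of $G_2$ belongs to $(\Pi/F)^{(k_i)}$. Let $J$ be an induced subgraph of such a union with at most $k_i$ vertices. Each component of $J$ has an induced copy in $G_2$, and is therefore not rare. We embed these components in $G_1$ one after another, as disjoint induced subgraphs with no edges between them. At any stage at most $k_i$ vertices have been used. A copy of the next component which contains or is adjacent to a used vertex lies within distance $k_i$ of the used vertices. All such copies together cover at most $A_i$ vertices. Since the component is not rare, it has another copy, which we use.

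Thus $J$ is isomorphic to an induced subgraph of $G_1$. There are no edges between $F$ and $G_1$, so $F\sqcup J$ is isomorphic to an induced subgraph of $G$ with at most $n_i+k_i\leq k$ vertices. Hence $J\in\Pi/F$, which proves the claim.

Proposition~\ref{prop:transfer}, applied to $\Pi/F$ and $G_2$, gives a set $Z$ of weight at most $2\delta$ with $F\sqcup(G_2-Z)\in\Pi$. This graph is obtained from $G$ by deleting vertices of total weight at most $4\delta$.
\end{proof}

\subsection{Testers with evaluations}\label{ssec:evaluation}
We need a normal form for two-sided testers which does not refer to the number of vertices. It is a variant of the usual canonical form (see \cite{GR11}). Let $\mathcal R_q$ be the finite set of isomorphism classes of rooted graphs of radius at most $q$, and let $\tau_H(x)\in\mathcal R_q$ be the class of $(H[B(x,q)],x)$.

\begin{lem}\label{lem:normal}
Let $\Pi$ be additive, hereditary and testable in the standard model, and let $\eta\in(0,1)$. Then there are $q$ and $f\colon(\mathcal R_q)^q\to[0,1]$ with the following property. For a graph $H$ and independent uniform vertices $x_1,\dots,x_q$ of $H$, the number
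\[
\Phi(H):=\mathbb E\,f(\tau_H(x_1),\dots,\tau_H(x_q))
\]
is at least $2/3$ if $H\in\Pi$, and at most $1/3$ if $\del(H,\Pi)>\eta|V(H)|$.
\end{lem}

\begin{proof}
Take a standard $\eta$-tester of complexity at most $q$. Call a query \emph{fresh} if its name has not occurred earlier in the run. For $N\geq qb_q$, let $f_N(\tau_1,\dots,\tau_q)$ be the acceptance probability in the following experiment. The tester is told that there are $N$ vertices. Its $j$-th fresh query is answered as the root of a separate copy of $\tau_j$, and newly revealed neighbours receive uniformly random unused names.

Let $N$ be a multiple of $|V(H)|$, and let $H_N$ be the disjoint union of $N/|V(H)|$ copies of $H$, with uniformly random names. If $H\in\Pi$, then $H_N\in\Pi$. If $\del(H,\Pi)>\eta|V(H)|$, then $\del(H_N,\Pi)>\eta N$ by heredity, and the distance from $H_N$ to $\Pi$ exceeds $\eta$ by Lemma~\ref{lem:del}(1).

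In a run on $H_N$, each fresh query hits a uniformly random unseen vertex. As $N\to\infty$, with probability $1-o(1)$ these vertices lie in different copies of $H$ and can be coupled with independent uniform vertices of $H$. Hence the acceptance probability is $\mathbb E f_N(\tau_H(x_1),\dots,\tau_H(x_q))+o(1)$. The functions $f_N$ do not depend on $H$ and lie in a compact set. Let $f$ be a limit point of the sequence $(f_{n!})_n$.
\end{proof}

\begin{thm}\label{thm:evaluation}
An additive hereditary property is testable in the distribution-free model with evaluations if and only if it is testable in the standard model.
\end{thm}

\begin{proof}
A standard tester can simulate samples and evaluations of the uniform measure, which gives one direction. For the other, fix $\eps$ and put $\delta=\eps/(2d+2)$. Use the construction of Section~4 with $w=\hat\mu$, and let $q,f,\Phi$ be given by Lemma~\ref{lem:normal} for $\eta=\delta/\Lambda$.

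If $G\in\Pi$, then every unfolding belongs to $\Pi$, so $\Phi(G_a^*)\geq2/3$ whenever $Z_a\neq V$. If $\dist_\mu(G,\Pi)>\eps$, then $\del_w(G,\Pi)>\eps\geq2\delta\,w(V)$ by Lemma~\ref{lem:del}(1). In this case Proposition~\ref{prop:unfold} shows that $\Phi(G_a^*)\leq1/3$ for every good $a$.

It remains to sample from $G_a^*$. For a seen vertex $v$, a bounded number of operations determine $w(v)$, whether $v\in Z_a$, the value $\beta_a(v)$, and the $q$-ball around $v$ in $G-Z_a$. A \emph{trial} proceeds as follows. Draw $u$ from $\mu$ and $j$ uniformly from $\{1,\dots,d+1\}$. Let $v$ be the $j$-th element of $B(u,1)$, and fail if there is no such element or if $v\in Z_a$. Otherwise output $v$ with probability $\beta_a(v)/w(v)$, and fail with the remaining probability.

Each $v\notin Z_a$ is output with probability $\beta_a(v)/(d+1)$. So, conditionally on success, the $q$-ball around the output in $G-Z_a$ is distributed as the $q$-ball around a uniform vertex of $G_a^*$. If $a$ is good, a trial succeeds with probability at least $(1-\delta)/(\Lambda(d+1))$.

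A number $s=s(\eps)$ of successful trials suffices to estimate $\Phi(G_a^*)$ to within $1/7$, with error probability at most $1/(10L)$. For each of the $L$ residues $a$, run a fixed number of trials, chosen so that a good residue yields $s$ successes with probability at least $9/10$. Ignore the residues with fewer than $s$ successes, and reject if one of the remaining estimates is below $1/2$. Since a good residue exists, this tester errs with probability at most $1/5$.
\end{proof}

\section{Separating examples}

In this last section we prove Theorems~\ref{D} and~\ref{E}. We use the existence of cubic graphs of arbitrarily large girth \cite{ES63}. If $Q$ is cubic with $n$ vertices and $Q-Z$ is a forest, then $3n/2-3|Z|\leq n-|Z|$. Hence
\begin{equation}\label{eq:forest}
|Z|\geq n/4.
\end{equation}

\begin{prop}\label{prop:ex1}
Let $\Pi_1$ be the class of graphs which do not contain a triangle and a cycle that are vertex-disjoint. Then $\Pi_1$ is monotone, extendable and testable by canonical tests in the standard model, but it is not distribution-free testable.
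\end{prop}

\begin{proof}
The first two assertions are clear. Let $k\geq\max\{6,3/\eps\}$ and $G\in\Pi_1^{(k)}$. If $|V(G)|\leq k$, then $G\in\Pi_1$. Otherwise, note that $G$ has no two disjoint triangles. So it can be made triangle-free by deleting at most $3\leq\eps|V(G)|$ vertices. Thus $\kappa_{\Pi_1}(\eps)\leq k$, and Proposition~\ref{prop:kappa}(1) applies.

On the other hand, $\Pi_1/K_3$ is the class of forests. Cubic graphs of large girth and \eqref{eq:forest} show that $\kappa_{\Pi_1/K_3}(1/5)=\infty$. The last assertion now follows from Proposition~\ref{prop:kappa}(1) and Theorem~\ref{thm:hereditary}.
\end{proof}

A \emph{comb of order $m$} is obtained from a tree with $m$ vertices and degrees at most $3$ by attaching a path with $m$ edges at each vertex.

\begin{prop}\label{prop:ex2}
Let $d\geq4$, and let $\Pi_2$ be the class of graphs whose components are paths (possibly single vertices) or combs. Then $\Pi_2$ is additive, extendable and testable by canonical tests in the standard model, but it is not distribution-free testable.
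\end{prop}

\begin{proof}
Let $k=\lceil6(d+1)/\eps\rceil$ and $r=2k$. Call a vertex $v$ \emph{bad} if $\{v\}$ is not $r$-admissible. The test $\mathcal T(m,r)$ rejects whenever it samples a bad vertex. So it suffices to show that an $n$-vertex graph $G$ with at most $\eps n/(2d+2)$ bad vertices is at distance at most $\eps$ from $\Pi_2$.

Let $v$ be a vertex of degree at least $3$ which is not bad. Its $r$-ball is that of a tree vertex in a comb of some order $m'$. If $m'\leq k$, the whole comb lies within distance $r-1$ of that vertex, so the component of $v$ in $G$ is a comb. If $m'>k$, then $v$ starts a path whose next $k$ vertices have degree $2$ in $G$. A vertex of degree $2$ lies on at most two such paths, so there are at most $2n/k$ vertices $v$ of this second kind. Also, in a component which is a cycle of length at most $k$, all vertices are bad.

In the components of $G$ that do not belong to $\Pi_2$, isolate the bad vertices, the vertices of degree at least $3$, and one vertex of each component which is a cycle of length greater than $k$. These components become unions of paths. We have isolated at most $\eps n/(2d+2)+3n/k\leq\eps n/(d+1)$ vertices, and so changed at most $\eps n$ neighbourhoods.

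For the last assertion, fix any $r$ and let $Q$ be a cubic graph of girth greater than $rb_r$. Form $G$ by attaching a path with $r$ edges at each vertex of $Q$. If $S\subseteq V(Q)$ and $|S|\leq r$, then $Q[B_Q(S,r)]$ is a forest, each of whose components has more than $r$ vertices. Turning every component into a comb gives a graph in $\Pi_2$ which shows that $S$ is $r$-admissible in $G$. So $V(Q)$ is $r$-consistent.

However, every graph in $\Pi_2$ is a forest. By \eqref{eq:forest}, $\dist_\mu(G,\Pi_2)\geq1/4$ when $\mu$ is uniform on $V(Q)$. As $r$ was arbitrary, Proposition~\ref{prop:resample} excludes a distribution-free $\frac15$-tester.
\end{proof}

For the final example we encode directed graphs by undirected ones. A \emph{house} is a subgraph consisting of a $4$-cycle and a fifth vertex, the \emph{top}, joined to two consecutive vertices of the cycle. The other two vertices of the cycle are its \emph{feet}. Let $D(G)$ be the directed graph whose nodes are the houses in $G$, with an arc from one house to another when the top of the first is adjacent to a foot of the second. Components of $D(G)$ are taken with the directions ignored. Let $\Pi_3$ consist of the graphs $G$ such that:
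\begin{itemize}
\item[(a)] all degrees are at most $3$, and distinct houses are vertex-disjoint;
\item[(b)] every component of $D(G)$ which contains a directed cycle of length $k$ has at most $2^k$ nodes.
\end{itemize}
This property is additive and monotone. Under (a), all out-degrees in $D(G)$ are at most $1$, so each component contains at most one directed cycle.

\begin{thm}\label{thm:gap}
The property $\Pi_3$ has a one-sided $\eps$-tester of complexity $O(\eps^{-2})$ in the standard model. For $k\geq3$ and $\eps\leq1/(20(k+1))$, every one-sided distribution-free $\eps$-tester for $\Pi_3$ has complexity greater than $2^k/(d+1)$.
\end{thm}

\begin{proof}
Let $s=\lceil2(d+1)/\eps\rceil$. Let $Z_0$ be the set of vertices which have degree greater than $3$ or lie in a house meeting another house. Membership in $Z_0$ can be decided with $O(1)$ queries.

From a vertex $v$ we perform the following search. If $v\in Z_0$, reject. Otherwise, if $v$ lies in a house, explore $D(G)$ from it by breadth-first search until $s+1$ houses have been found or the component is exhausted. Reject if one of these houses meets $Z_0$, or if together they violate (b). The search uses $O(s)$ queries and never rejects a graph in $\Pi_3$. The tester runs it from $O(1/\eps)$ uniform vertices.

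Suppose that the search rejects from at most $n/s$ of the $n$ vertices. The graph $G-Z_0$ satisfies (a). Consider a component of $D(G-Z_0)$ which violates (b). If it has at most $s$ nodes, then the search rejects from every vertex of its houses: it either finds the whole component, or leaves it and finds a house meeting $Z_0$. There are at most $n/s$ components with more than $s$ nodes, and each violation of (b) among them is removed by deleting one vertex of a house on the cycle. Deleting these vertices, and all vertices from which the search rejects, leaves a graph in $\Pi_3$. So $\del(G,\Pi_3)\leq2n/s$, and the distance from $G$ to $\Pi_3$ is at most $\eps$ by Lemma~\ref{lem:del}(1). This proves the first assertion.

For the second, take a directed $k$-cycle and a complete binary tree of depth $k+1$ directed towards its root. Add an arc from the root to a node of the cycle. Replace each node by a house and each arc by an edge from a top to a foot, using each foot at most once. The resulting graph $G$ satisfies (a) and has no other houses. Every induced subgraph on at most $2^k$ vertices satisfies (b), so $G\in\Pi_3^{(2^k)}$.

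Give weight $1$ to each vertex in a house of the cycle, and weight $2^{-j}$ to each vertex in a house at depth $j$ of the tree. The total weight is $5k+5(k+2)=10(k+1)$. Suppose $w(Z)\leq1/2$. Then $Z$ misses the houses of the cycle. A uniformly random path from the root to a leaf passes through a given house at depth $j$ with probability $2^{-j}$. So it passes through a house meeting $Z$ with probability at most $w(Z)\leq1/2$. Hence at least $2^k$ leaves remain in the component of the cycle in $D(G-Z)$, and $G-Z\notin\Pi_3$.

For $\mu=w/(10(k+1))$ we conclude that
\[
\dist_\mu(G,\Pi_3)\geq\del_\mu(G,\Pi_3)>\frac1{20(k+1)}\geq\eps.
\]
On the other hand, by Lemma~\ref{lem:del}(2), a one-sided tester of complexity at most $2^k/(d+1)$ accepts $(G,\mu)$ with probability $1$.
\end{proof}

\end{document}
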